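\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\str}{\mathrm{str}}

\begin{document}

\title[Milnor classes and smooth fibering]{Milnor classes of homotopy fiber bundles,\\ and obstructions to smooth fibering}
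\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corr\^ea, Koll\'ar, Schreieder and Wang proved that a holomorphic homology fiber bundle over a Riemann surface, with smooth total space and simply connected fibers of dimension at least three, is homotopic to a $C^\infty$ fiber bundle. They asked whether this extends to higher-dimensional targets. We show that it fails over every smooth projective variety of dimension at least four. The obstruction is a rational characteristic class, which we express through a Milnor class supported on the critical locus. As an application, we obtain projective manifolds which are homotopy fiber bundles over abelian varieties, but which do not fiber smoothly over a torus of the same dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A proper holomorphic submersion is a $C^\infty$ fiber bundle, by Ehresmann's theorem. Fern\'andez de Bobadilla and Koll\'ar \cite{FdBK} conjectured a converse: a projective degeneration with smooth total space should have no singular fibers if it is a fiber bundle from the point of view of homotopy theory. This was recently disproved by Corr\^ea--Koll\'ar--Schreieder--Wang \cite{CKSW}, who constructed morphisms from smooth projective varieties to $\bP^1$ which have singular fibers and are nevertheless homotopy fiber bundles. (See Section \ref{sec:hfb} for the definitions.)

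A weaker form of the conjecture survives these examples. By \cite[Section 3]{CKSW}, if the target is a Riemann surface and the fibers are simply connected of dimension at least three, then the singular fibers can always be removed by a homotopy: the map is homotopic to a $C^\infty$ submersion. The proof uses the h-cobordism theorem and Cerf's pseudo-isotopy theorem, and the question at the end of that section asks to what extent the result remains valid for targets of higher dimension. In this paper we show that it fails, even for flat projective morphisms, as soon as the target has dimension at least four.

Our main result is the following (see Theorem \ref{thm:main}, which also covers fibers of larger dimension).

\begin{thm}\label{thm:maini}
Let $B$ be a smooth connected complex projective variety of dimension at least $4$. There exist a smooth projective variety $X$ and a flat morphism $g\colon X\to B$ such that:
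\begin{itemize}
\item[(a)] $g$ is a homotopy fiber bundle, and its fibers are simply connected of dimension $4$;
\item[(b)] $g$ is not homotopic to a $C^\infty$ submersion.
\end{itemize}
Moreover, {\rm (b)} holds for every smooth structure on the topological manifold $X$.
\end{thm}

Note that (b) allows arbitrary homotopies, not only those supported near the singular fibers.

Let us describe the obstruction. A map $g\colon X\to B$ of relative complex dimension $d$ has a virtual vertical tangent bundle $T_g=T_X-g^*T_B$. In the situations we consider, it also has a fiberwise Euler class $e_g\in H^{2d}(X)$, which is defined by cohomological data alone. Both depend only on the homotopy class of $g$, and the class
\[
\ob(g):=p_d(T_g)-e_g^2\in H^{4d}(X)
\]
vanishes for a submersion. The idea of using the relations between Pontryagin and Euler classes to distinguish fiber bundles from more general fibrations comes from differential topology; see Ebert--Randal-Williams \cite{ERW} and Randal-Williams \cite{RW} for block bundles, and Weiss \cite{We} for Euclidean bundles. What we add is a computation of $\ob(g)$ from the singularities of a holomorphic map.

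We start from a projective degeneration $f\colon Y\to\bC$ with a $\bC^*$-action, and spread its singular fiber along a smooth divisor $\Delta\subset B$ (cf. Section \ref{sec:assoc}). The class $\ob(g)$ of the resulting family is induced by an equivariant class $\ob(f)$ on $Y$. The \emph{Milnor class} $M(f)$ is the equivariant Euler class of the bundle of which $df$ is a section, and it is supported on the critical locus. We then have the following formula (see Theorem \ref{thm:formula}).

\begin{thm}\label{thm:formulai}
Let $f\colon Y\to \bC$ be a homologically trivial $\bC^*$-degeneration of relative dimension $d$ and weight $m$. Let $\bC_m$ be the representation of weight $m$, and set $\tau=c_1(\bC_m)$. Then, in the equivariant cohomology of $Y$,
\[
\tau^2\cdot \ob(f)=(-1)^d\, M(f)\cdot c_{d+1}(T_Y\otimes \bC_m).
\]
\end{thm}

We apply this formula to an equivariant version of the blow-up construction of \cite{CKSW}. Its critical locus is an elliptic curve, on which the vanishing cycles form a local system with no cohomology. Although this curve is invisible in the cohomology of the fibers, it contributes to the Milnor class, and we find
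\[
g_!\,\ob(g)=28\,[\Delta]^4\in H^8(B).
\]

If $B$ is an abelian variety, we get a statement about the manifold $X$ itself (see Corollary \ref{cor:ab}).

\begin{corollary}\label{cor:abi}
For every $k\geq 4$ there is a smooth projective variety $X$ of dimension $k+4$, with $\pi_1(X)\cong\bZ^{2k}$, such that:
\begin{itemize}
\item[(a)] the universal cover of $X$ is homotopy equivalent to a smooth projective rational fourfold;
\item[(b)] every primitive class in $H^1(X;\bZ)$ is represented by a $C^\infty$ fiber bundle $X\to S^1$;
\item[(c)] no smooth manifold homeomorphic to $X$ is a $C^\infty$ fiber bundle over $(S^1)^{2k}$.
\end{itemize}
\end{corollary}

This should be compared with the negative answer given in \cite{CKSW} to a question of Koll\'ar--Pardon \cite{KP} on varieties with homotopically finite universal cover. There the morphism to an elliptic curve is singular, but the underlying manifold still fibers smoothly over the torus.

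The class $\ob(g)$ vanishes for degree reasons when $\dim B<d$, and we do not decide whether the result of \cite{CKSW} holds for targets of dimension $2$ or $3$. In these dimensions the Milnor class still obstructs fibering in the almost complex category (see Theorem \ref{thm:ac}).

\begin{thm}\label{thm:aci}
Let $B$ be a smooth connected complex projective variety of dimension at least $2$. There exist a smooth projective variety $X$ and a flat morphism $g\colon X\to B$ satisfying Theorem \ref{thm:maini}{\rm (a)}, with the following property. If $J$ is an almost complex structure on $X$ with the same rational Chern classes as $X$, then $g$ is not homotopic to a $J$-holomorphic submersion.
\end{thm}

{\bf Convention.} Cohomology has rational coefficients unless others are indicated. Dimensions of varieties are complex dimensions. We write $g_!$ for the Gysin map of a proper map $g$ of oriented manifolds. The total Pontryagin class of a complex vector bundle with Chern roots $x_i$ is $\prod_i(1+x_i^2)$. Projective bundles parametrize lines.

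%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Homology and homotopy fiber bundles}\label{sec:hfb}
This section collects the definitions and the two known results that frame our discussion.

\begin{definition}\label{def:hfb}
A proper holomorphic map $g\colon X\to B$ of complex manifolds is a \emph{homology fiber bundle} if every point of $B$ has arbitrarily small contractible open neighborhoods $U$ such that, for all $b\in U$, the inclusion
\[
X_b:=g^{-1}(b)\hookrightarrow g^{-1}(U)
\]
induces an isomorphism on integral homology. It is a \emph{homotopy fiber bundle} if these inclusions are homotopy equivalences.
\end{definition}

In \cite{CKSW} the condition is only imposed on the members of one open cover of $B$, so our examples also satisfy the definition used there. For a homology fiber bundle, all the sheaves $R^ig_*\bZ$ are local systems.

Over a curve, one has the following.

\begin{thm}\cite[Section 3]{CKSW}\label{thm:CKSW}
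Let $g\colon X\to B$ be a proper holomorphic map of connected complex manifolds, with $\dim B=1$ and $\dim X\geq 4$. Assume that the fibers of $g$ are simply connected and that all $R^ig_*\bZ$ are local systems. Then, for every neighborhood $U$ of the set of critical values, $g$ is homotopic to a proper $C^\infty$ submersion which agrees with $g$ outside $g^{-1}(U)$.
\end{thm}

To compare $g$ with maps homotopic to it, we need to replace its fibers by its homotopy fiber. This is possible by a result of McDuff and Segal.

\begin{proposition}\cite[Proposition 5]{MS}\label{prop:MS}
If $g\colon X\to B$ is a homology fiber bundle, then for every $b\in B$ the natural map from $X_b$ to the homotopy fiber of $g$ over $b$ induces an isomorphism on integral homology.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An obstruction to smooth fibering}\label{sec:obs}
In this section $g\colon X\to B$ is a continuous map between closed connected oriented smooth manifolds, and $\dim_\bR X-\dim_\bR B=2d$. The fiberwise Euler class can be defined for any oriented fibration whose fiber satisfies Poincar\'e duality, see \cite{HLLR}. We only need the Leray--Hirsch case, in which it has a well-known elementary description (compare \cite{Pr}). We include the proofs.

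\subsection{The fiberwise Euler class}
\begin{definition}
A \emph{dual system} for $g$ consists of homogeneous classes $a_1,\dots,a_r,b_1,\dots,b_r\in H^*(X)$, with $\deg a_i+\deg b_i=2d$, such that:
\begin{itemize}
\item[(i)] the $a_i$ restrict to a basis of the cohomology of the homotopy fiber of $g$, and so do the $b_i$;
\item[(ii)] $g_!(a_ib_j)=\delta_{ij}\in H^*(B)$ for all $i,j$.
\end{itemize}
If a dual system exists, the \emph{fiberwise Euler class} of $g$ is
\[
e_g:=\sum_{i=1}^r(-1)^{\deg a_i}a_ib_i\in H^{2d}(X).
\]
\end{definition}

A dual system for $g$ is also a dual system for every map homotopic to $g$.

\begin{lemma}\label{lem:euler}
The class $e_g$ does not depend on the dual system. If $g$ is a $C^\infty$ submersion, then $e_g$ is the Euler class of the vertical tangent bundle $\ker (dg)$.
\end{lemma}

\begin{proof}
Set $R=H^*(B)$ and $A=H^*(X)$. By the Leray--Hirsch theorem, $A$ is a free $R$-module, and both $(a_i)$ and $(b_i)$ are bases. Consider the following condition on an element $\delta\in A\otimes_RA$:
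\begin{equation}\label{eq:diag}
(\id\otimes g_!)\big(\delta\cdot(1\otimes a)\big)=a\quad\text{for all } a\in A.
\end{equation}
Both sides are right $R$-linear in $a$, so it suffices to test \eqref{eq:diag} on the $a_j$. Write $\delta=\sum_i c_i\otimes b_i$. Since $g_!(b_ia_j)=(-1)^{\deg a_j}\delta_{ij}$, condition \eqref{eq:diag} holds if and only if $c_j=(-1)^{\deg a_j}a_j$ for all $j$. Thus \eqref{eq:diag} has exactly one solution, and $e_g$ is its image under the multiplication map $A\otimes_RA\to A$. This proves the first claim.

If $g$ is a submersion, then it is a fiber bundle, and $H^*(X\times_BX)=A\otimes_RA$ by Leray--Hirsch. Under this identification, $\id\otimes g_!$ is the Gysin map of the first projection. By the projection formula, the class of the diagonal $X\subset X\times_BX$ satisfies \eqref{eq:diag}. Its restriction to the diagonal is the Euler class of the normal bundle, and this bundle is $\ker(dg)$.
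\end{proof}

\subsection{The obstruction class}
\begin{definition}
Assume that $g$ has a dual system, and let $T_g=T_X-g^*T_B$. We set
\[
\ob(g):=p_d(T_g)-e_g^2\in H^{4d}(X).
\]
\end{definition}

\begin{proposition}\label{prop:obs}
Assume that $g$ has a dual system and that $\ob(g)\neq 0$. If $X'$ is a smooth manifold and $\psi\colon X'\to X$ is a homeomorphism, then $g\circ\psi$ is not homotopic to a $C^\infty$ submersion.
\end{proposition}

\begin{proof}
Orient $X'$ by means of $\psi$. A dual system for $g$ pulls back to one for $g\circ \psi$. By Novikov's theorem \cite{No}, $\psi$ preserves rational Pontryagin classes. Hence every map $g'$ homotopic to $g\circ\psi$ satisfies $\ob(g')=\psi^*\ob(g)\neq 0$.

If $g'$ were a submersion, then $T_{g'}$ would be represented by the oriented bundle $\ker(dg')$, of real rank $2d$. The $d$-th Pontryagin class of such a bundle is the square of its Euler class. Lemma \ref{lem:euler} would then give $\ob(g')=0$.
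\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Milnor classes of equivariant degenerations}\label{sec:milnor}
We now compute the obstruction class for families obtained from a single equivariant degeneration. Let $\bT=\bC^*$, let $\bC_w$ be its one-dimensional representation of weight $w$, and write $H^*_\bT(pt)=\bQ[\lambda]$ with $\lambda=c_1(\bC_1)$. Characteristic classes of $\bT$-equivariant bundles are always taken in equivariant cohomology.

\subsection{Degenerations and their associated families}\label{sec:assoc}
\begin{definition}
A \emph{$\bC^*$-degeneration} of relative dimension $d$ and weight $m>0$ is a surjective projective morphism $f\colon Y\to\bC$ with connected fibers, where $Y$ is a smooth connected $\bT$-variety of dimension $d+1$ with a $\bT$-linearized $f$-ample line bundle, and
\[
f(\zeta\cdot y)=\zeta^mf(y)\quad\text{for all }\zeta\in\bT,\ y\in Y.
\]
We write $Y_t=f^{-1}(t)$, $F=Y_1$ and $\tau=m\lambda$. We say that $f$ is \emph{homologically trivial} if $F\hookrightarrow Y$ induces an isomorphism on integral homology.
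\end{definition}

The action shows that $f$ is smooth over $\bC^*$. Rescaling by $\bR_{>0}\subset \bT$ shows that $f^{-1}(D)\hookrightarrow Y$ is a homotopy equivalence for every disc $D$ centered at $0$. Since $f$ is proper, $Y_0\hookrightarrow f^{-1}(D)$ is also a homotopy equivalence. Hence a homologically trivial $f$ is a homology fiber bundle. If in addition $F$ and $Y$ are simply connected, then by Whitehead's theorem $f$ is a homotopy fiber bundle with simply connected fibers.

Let $B$ be a smooth connected projective variety, let $L$ be a line bundle on $B$, and let $s\in H^0(B,L^{\otimes m})$ be a section whose zero scheme is a smooth divisor $\Delta$. Let $L^\times$ be the principal $\bT$-bundle with $L=L^\times\times^\bT\bC_1$. For a $\bT$-variety $W$, put $W_L=L^\times\times^\bT W$. The map $f$ induces a projective morphism $f_L\colon Y_L\to L^{\otimes m}$, whose target is the total space of the line bundle.

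\begin{definition}
The \emph{family associated with} $(f,L,s)$ is the base change of $f_L$ along $s$, that is,
\[
g\colon X:=Y_L\times_{L^{\otimes m}}B\longrightarrow B.
\]
\end{definition}

Over an open set $U\subset B$ on which $L$ is trivialized, we have
\[
g^{-1}(U)=\{(b,y)\in U\times Y\mid f(y)=s(b)\}.
\]
As $ds\neq 0$ along $\Delta$ and $df\neq 0$ outside $Y_0$, the maps $s$ and $f_L$ are transversal. So $X$ is a smooth connected projective variety, and $g$ is flat. Outside $\Delta$, the map $g$ is smooth with fiber $F$. Near a point of $\Delta$ we can use $s$ as one of the coordinates on $B$, and then $g$ becomes
\[
f\times\id\colon f^{-1}(D)\times D'\longrightarrow D\times D',
\]
with $D$ a disc and $D'$ a polydisc. In particular, $g$ is a homology fiber bundle if $f$ is homologically trivial. It is a homotopy fiber bundle with simply connected fibers if, moreover, $F$ and $Y$ are simply connected.

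The Borel construction gives ring homomorphisms
\[
\rho\colon H^*_\bT(Y)\to H^*(Y_L)\to H^*(X),\qquad \rho_B\colon\bQ[\lambda]\to H^*(B),
\]
with $\rho_B(\lambda)=c_1(L)$, hence $\rho_B(\tau)=[\Delta]$. The proper map $f$ has an equivariant Gysin map
\[
f_!\colon H^*_\bT(Y)\to H^{*-2d}_\bT(\bC)=\bQ[\lambda],
\]
and transversal base change gives
\begin{equation}\label{eq:basechange}
g_!\circ\rho=\rho_B\circ f_!.
\end{equation}
The normal bundle of $X$ in $Y_L$ is $g^*L^{\otimes m}$. Therefore $T_g$ is the virtual complex bundle on $X$ induced by the equivariant virtual bundle
\[
T_f:=T_Y-\bC_m.
\]

\subsection{The Euler class via localization}
For the rest of Section \ref{sec:milnor}, we assume that $f$ is homologically trivial.

\begin{proposition}\label{prop:euler}
The $\bQ[\lambda]$-module $H_\bT^*(Y)$ is free, and there is a unique class $e_f\in H^{2d}_\bT(Y)$ such that
\begin{equation}\label{eq:euler}
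\tau\cdot e_f=c_{d+1}(T_Y).
\end{equation}
Every associated family $g$ has a dual system, and $e_g=\rho(e_f)$.
\end{proposition}

\begin{proof}
The linearized $f$-ample line bundle gives a class in $H^2_\bT(Y)$ whose image satisfies the hard Lefschetz theorem on $H^*(Y)\cong H^*(F)$. By the Blanchard--Deligne criterion \cite{Bla,De}, the Serre spectral sequence of the Borel fibration degenerates. Thus $H^*_\bT(Y)$ is free over $\bQ[\lambda]$, and its quotient by $\lambda$ is $H^*(F)$. Freeness implies the uniqueness of $e_f$.

Choose homogeneous classes $a_i\in H_\bT^*(Y)$ lifting a basis of $H^*(F)$. Modulo $\lambda$, the pairing $(a,b)\mapsto f_!(ab)$ is the Poincar\'e pairing of $F$. By the graded Nakayama lemma it is therefore perfect over $\bQ[\lambda]$, and there is a homogeneous basis $(b_i)$ with $f_!(a_ib_j)=\delta_{ij}$. Set
\[
e_f:=\sum_i(-1)^{\deg a_i}a_ib_i.
\]
For $b\notin\Delta$, both $(\rho(a_i))$ and $(\rho(b_i))$ restrict to bases of $H^*(X_b)\cong H^*(F)$. By Proposition \ref{prop:MS} and \eqref{eq:basechange}, they form a dual system for $g$. Hence $e_g=\rho(e_f)$.

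It remains to prove \eqref{eq:euler}. For $a\in H^*_\bT(Y)$, let $\str(a)\in\bQ[\lambda]$ be the supertrace of multiplication by $a$ on $H^*_\bT(Y)$. The coefficient of $a_i$ in $aa_i$ is $f_!(aa_ib_i)$, so
\begin{equation}\label{eq:str1}
\str(a)=f_!(a\,e_f).
\end{equation}

We compute the same supertrace by the localization theorem \cite{AB}. The fixed locus $Y^\bT$ is smooth, and it is compact because it lies in $Y_0$. After inverting $\lambda$, restriction gives an isomorphism of algebras from $H^*_\bT(Y)$ to $\bigoplus_C H^*(C)[\lambda^{\pm1}]$, where $C$ runs over the components of $Y^\bT$. Classes of positive degree on $C$ act nilpotently. So, choosing points $y_C\in C$, we get
\begin{equation}\label{eq:str2}
\str(a)=\sum_C\chi(C)\,a|_{y_C}=\sum_C\int_C a\cdot c_{\rm top}(T_C).
\end{equation}
The Gysin map of $\{0\}\hookrightarrow\bC_m$ is multiplication by $\tau$. Thus the localization formula for $f_!$ reads
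\[
f_!(b)=\tau\sum_C\int_C\frac{b|_C}{c_{\rm top}(N_{C/Y})}.
\]
Taking $b=a\cdot c_{d+1}(T_Y)$ and comparing with \eqref{eq:str1} and \eqref{eq:str2}, we obtain
\[
f_!\big(a\cdot c_{d+1}(T_Y)\big)=\tau\cdot\str(a)=f_!(a\cdot\tau e_f).
\]
This holds for all $a$, and the pairing is perfect. Formula \eqref{eq:euler} follows.
\end{proof}

We define
\[
\ob(f):=p_d(T_f)-e_f^2\in H^{4d}_\bT(Y).
\]
For every associated family we then have
\begin{equation}\label{eq:rho}
\ob(g)=\rho(\ob(f)),\qquad c_{d+1}(T_g)=\rho(c_{d+1}(T_f)).
\end{equation}

\subsection{Relation to the Milnor class}
The differential $df$ is an invariant section of $\Omega^1_Y\otimes\bC_m$.

\begin{definition}
The \emph{Milnor class} of $f$ is
\[
M(f):=c_{d+1}(\Omega_Y^1\otimes\bC_m)\in H_\bT^{2d+2}(Y).
\]
\end{definition}

This is the equivariant version of the class in \cite[Example 14.1.5]{Fu}; see \cite{PP} for the related Milnor classes of hypersurfaces.

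\begin{thm}\label{thm:formula}
Let $f\colon Y\to\bC$ be a homologically trivial $\bC^*$-degeneration of relative dimension $d$ and weight $m$. Then
\begin{align}
\tau^2\cdot\ob(f)&=(-1)^d\,M(f)\cdot c_{d+1}(T_Y\otimes\bC_m),\label{eq:ob}\\
c_{d+1}(T_f)&=(-1)^{d+1}M(f).\label{eq:chern}
\end{align}
\end{thm}

\begin{proof}
Let $x_0,\dots,x_d$ be the Chern roots of $T_Y$, so that $M(f)=\prod_i(\tau-x_i)$. Since $p(T_f)=p(T_Y)/(1+\tau^2)$, we have
\[
p_d(T_f)=\sum_{j=0}^d p_j(T_Y)(-\tau^2)^{d-j}.
\]
By \eqref{eq:euler}, we also have $p_{d+1}(T_Y)=c_{d+1}(T_Y)^2=\tau^2e_f^2$. Therefore
\[
-\tau^2\big(p_d(T_f)-e_f^2\big)=\sum_{j=0}^{d+1}p_j(T_Y)(-\tau^2)^{d+1-j}=\prod_{i=0}^d(x_i^2-\tau^2).
\]
The last product equals $(-1)^{d+1}\prod_i(\tau-x_i)\prod_i(\tau+x_i)$, which proves \eqref{eq:ob}. In the same way, $c(T_f)=c(T_Y)/(1+\tau)$ gives $c_{d+1}(T_f)=\prod_i(x_i-\tau)$, which is \eqref{eq:chern}.
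\end{proof}

When the singularities are constant along the critical locus, the Milnor class is given by an excess intersection formula.

\begin{proposition}\label{prop:excess}
Assume that the critical set $Z$ of $f$ is a connected submanifold, with inclusion $i\colon Z\hookrightarrow Y$. Assume also that near every point of $Z$ there are holomorphic coordinates $(z,w)$, with $w=(w_1,\dots,w_c)$, in which $Z=\{w=0\}$ and $f=\phi(w)$, where $\phi$ has an isolated critical point with Milnor number $\mu$. Then
\[
M(f)=\mu\cdot i_!\,c_{\rm top}(\Omega^1_Z\otimes\bC_m).
\]
\end{proposition}

\begin{proof}
We may work equivariantly with respect to $S^1\subset\bT$. Choose an invariant tubular neighborhood $\cU$ of $Z$, and an invariant splitting of $C^\infty$ complex vector bundles
\[
T_Y|_\cU=A\oplus A',\qquad A|_Z=T_Z.
\]
Since $Z$ is compact, we can shrink $\cU$ so that it is covered by finitely many charts as in the statement, in each of which $A'$ is complementary to the span of the vector fields $\partial/\partial z_j$. These vector fields annihilate $f$. Hence $df|_{A'}$ vanishes only along $Z$.

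It follows that the invariant sections $(\varepsilon\cdot df|_A,\ df|_{A'})$, for $0\leq\varepsilon\leq 1$, vanish only along $Z$. They therefore define the same relative Euler class in $H^{2d+2}_{S^1}(\cU,\cU\setminus Z)$. For $\varepsilon=1$, this class maps to $M(f)$. For $\varepsilon=0$, it is the product of the Euler class of $A^\vee\otimes\bC_m$ and the relative Euler class of the section $df|_{A'}$.

The first factor restricts to $c_{\rm top}(\Omega_Z^1\otimes\bC_m)$ on $Z$. The second factor lies in
\[
H^{2c}_{S^1}(\cU,\cU\setminus Z)\cong H^0_{S^1}(Z)=\bQ,
\]
so it is a multiple of the Thom class. The multiple can be computed non-equivariantly on a slice $\{z=\text{const}\}$. On this slice, $df|_{A'}$ is identified with the gradient of $\phi$, whose local degree is $\mu$; see \cite{Mi}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Homotopy fiber bundles which do not fiber smoothly}\label{sec:ex}

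\subsection{A degeneration of rational fourfolds}\label{sec:constr}
The degenerating family of bielliptic surfaces below, and the idea of blowing it up inside a smooth family with simply connected fibers, are taken from \cite[Sections 2 and 4]{CKSW}. Examples with four-dimensional rational fibers already appear there. We give the construction in full, since we need a $\bT$-action and the equivariant normal bundle of the critical locus.

Let $E\subset\bP^2$ be a smooth cubic. Choose $p,q\in E$ such that $\eta=\cO_E(p-q)$ has order exactly $6$, and fix a trivialization of $\eta^{\otimes 6}$. Let $S$ be the blow-up of $\bP^2$ at $p$ and $q$, with exceptional curves $\ell_p$ and $\ell_q$. We identify $E$ with its strict transform in $S$. The line bundle $\cH=\cO_S(\ell_p-\ell_q)$ restricts to $\eta$ on $E$, and the normal bundle $\nu=\cO_S(E)|_E$ has degree $7$.

Let $\bT$ act trivially on $S$, and with weights $2$ and $3$ on the two summands of
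\[
\big(\cO_S(E)\otimes\cH^{\otimes2}\big)\oplus\big(\cO_S(E)\otimes\cH^{\otimes3}\big).
\]
Let $P$ be the projective completion of this vector bundle. It is a $\bP^2$-bundle over $S$, and it contains $E\subset S$ inside the zero section, with
\[
N_{E/P}=\nu\otimes(\cO_E\oplus\eta^{\otimes2}\oplus\eta^{\otimes3}).
\]
The weights of the three summands are $0,2,3$. The blow-up $Q=\Bl_EP$ is a smooth projective rational fourfold with a $\bT$-action, and its exceptional divisor is
\[
G=\bP(\cO_E\oplus\eta^{\otimes2}\oplus\eta^{\otimes3}).
\]
Write $[w:x:y]$ for the fiber coordinates on $G$. Using the trivialization of $\eta^{\otimes 6}$, define
\[
V:=\{wy^2+x^3=tw^3\}\subset G\times\bC\subset Q\times\bC.
\]
The subvariety $V$ is smooth, of codimension $2$ in $Q\times\bC$. It is $\bT$-invariant if we give $t$ weight $6$. Finally, let
\[
Y:=\Bl_V(Q\times\bC),
\]
and let $f\colon Y\to\bC$ be the projection. This is a $\bC^*$-degeneration of relative dimension $4$ and weight $6$.

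\begin{lemma}\label{lem:trivial}
The degeneration $f$ is homologically trivial, and $F$ and $Y$ are simply connected.
\end{lemma}

\begin{proof}
The variety $Q$ is simply connected, and blowing up a smooth center does not change the fundamental group. This proves the second claim, since $F=\Bl_{V_1}Q$.

The blow-up formula gives
\[
H^*(Y;\bZ)=H^*(Q\times\bC;\bZ)\oplus H^{*-2}(V;\bZ).
\]
It is compatible with restriction to the fiber $t=1$, which is transversal to $V$. So it suffices to show that $H_*(V,V_1;\bZ)=0$.

Let $\cC=\{wy^2+x^3=tw^3\}\subset\bP^2\times\bC$. The pair $(V,V_1)$ is a fiber bundle over $E$ with fiber $(\cC,\cC_1)$. Its monodromy group is the group of sixth roots of unity, acting by $(x,y)\mapsto(\zeta^2x,\zeta^3y)$. The surface $\cC$ is homotopy equivalent to the cuspidal cubic $\cC_0$, which is a topological sphere, and $[\cC_1]=[\cC_0]$ in $H_2(\cC;\bZ)$. Thus $H_*(\cC,\cC_1;\bZ)$ is concentrated in degree $2$, where it equals $\Lambda:=H_1(\cC_1;\bZ)$. It follows that
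\[
H_*(V,V_1;\bZ)=H_{*-2}(\pi_1(E);\Lambda).
\]
Some element $\gamma\in\pi_1(E)$ acts on the elliptic curve $\cC_1$ as an automorphism of order $6$ fixing the origin. On $\Lambda$ it satisfies $\gamma^2-\gamma+1=0$, so $\gamma-1=\gamma^2$ is invertible. On the other hand, $\pi_1(E)$ is abelian, so $\gamma-1$ induces the zero map on $H_*(\pi_1(E);\Lambda)$. Hence this group vanishes.
\end{proof}

\begin{lemma}\label{lem:crit}
The critical set $Z$ of $f$ is isomorphic to $E$ and is pointwise fixed by $\bT$. It satisfies the assumptions of Proposition \ref{prop:excess} with $\mu=2$. The bundle $N_{Z/Y}$ is the direct sum of four line bundles, of weights $0,2,3,6$ and of degrees $7,0,0,-7$, respectively. Consequently,
\begin{equation}\label{eq:14}
\int_Z c_4(N_{Z/Y}\otimes\bC_6)=14\,\tau^3.
\end{equation}
\end{lemma}

\begin{proof}
The map $V\to\bC$ is a submersion outside the curve $E_0=\{x=y=t=0\}\cong E$. Hence $f$ is a submersion outside the preimage of $E_0$.

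Near a point of $E_0$, set $w=1$ and use coordinates $(z,u,x,y,t)$ on $Q\times\bC$, where $(z,u)$ are coordinates on $S$ and $u$ is a local equation of $E$. Then $G=\{u=0\}$ and
\[
V=\{u=0,\ t-y^2-x^3=0\}.
\]
In the chart of $Y$ in which $u$ is a multiple of $t-y^2-x^3$, the function $t$ is one of the coordinates, so $f$ has no critical points. In the other chart we have $t-y^2-x^3=uv$, the coordinates are $(z,u,x,y,v)$, and
\[
f=uv+y^2+x^3.
\]
So $Z=\{u=x=y=v=0\}$ maps isomorphically onto $E_0$, and the transversal singularity has Milnor number $2$.

The normal directions $u,x,y,v$ have weights $0,2,3,6$. Hence the weight decomposition splits $N_{Z/Y}$ into four line bundles. The projection $Y\to Q$ identifies the first three with $\nu$, $\eta^{\otimes2}$ and $\eta^{\otimes3}$. The Hessian of $f$ pairs the first and the last nondegenerately, so the last is $\nu^{-1}$. This gives the degrees. If $[pt]$ denotes the class of a point of $Z$, then
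\[
c_4(N_{Z/Y}\otimes\bC_6)=(6\lambda+7[pt])\cdot 8\lambda\cdot 9\lambda\cdot(12\lambda-7[pt]).
\]
The coefficient of $[pt]$ is $72\cdot 7\cdot(12-6)\lambda^3=3024\,\lambda^3$, and $\tau^3=216\,\lambda^3$.
\end{proof}

\subsection{Computation of the obstruction}
To obtain fibers of any dimension $d=4+j$, with $j\geq 0$, let $\bT$ act trivially on $\bP^j$ and let
\[
f_d\colon Y\times\bP^j\longrightarrow\bC
\]
be the composition of the first projection with $f$. This is again a homologically trivial $\bC^*$-degeneration of weight $6$, with simply connected total space and fibers. Let $h$ be the hyperplane class of $\bP^j$. Let $\theta$ be the pullback of the class of a line under the $\bT$-invariant morphism $Y\to S\to\bP^2$, so that $\int_Z\theta=3$.

\begin{proposition}\label{prop:numbers}
Write $j=2l+\epsilon$ with $\epsilon\in\{0,1\}$. If $g\colon X\to B$ is the family associated with $(f_d,L,s)$, then
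\begin{align}
g_!\big(\ob(g)\cdot\rho(h)^\epsilon\big)&=(-1)^{d+l}\cdot 28\binom{j+1}{l}\,[\Delta]^{d+\epsilon},\label{eq:num1}\\
g_!\big(c_{d+1}(T_g)\cdot\rho(\theta)\big)&=-6(j+1)\,[\Delta]^2.\label{eq:num2}
\end{align}
In particular, for $d=4$ we have $g_!\,\ob(g)=28\,[\Delta]^4$.
\end{proposition}

\begin{proof}
By \eqref{eq:basechange} and \eqref{eq:rho}, it suffices to prove the corresponding identities for $f_d$, with $\tau$ in place of $[\Delta]$.

The critical set of $f_d$ is $Z'=Z\times\bP^j$, and its normal bundle $N$ is the pullback of $N_{Z/Y}$. Since $Z'$ lies over $0\in\bC$, we have $(f_d)_!\circ i_!=\tau\int_{Z'}$. The bundle $T_Z$ is equivariantly trivial. If $z_1,\dots,z_j$ are the Chern roots of $T_{\bP^j}$, then Proposition \ref{prop:excess} gives
\begin{equation}\label{eq:Mfd}
M(f_d)=2\tau\cdot i_!\prod_{a=1}^j(\tau-z_a).
\end{equation}
We substitute this in \eqref{eq:ob}, use the projection formula, and cancel $\tau^2$. The cancellation is allowed because equivariant cohomology is free, by Proposition \ref{prop:euler}. We get
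\[
\ob(f_d)=(-1)^d\cdot 2\, i_!\Big(c_4(N\otimes\bC_6)\prod_{a=1}^j(\tau^2-z_a^2)\Big).
\]
Since $p(T_{\bP^j})=(1+h^2)^{j+1}$, we have
\[
\int_{\bP^j}h^\epsilon\prod_{a=1}^j(\tau^2-z_a^2)=(-1)^l\binom{j+1}{l}\tau^{2(j-l)}.
\]
Together with \eqref{eq:14}, this yields
\[
(f_d)_!\big(\ob(f_d)\,h^\epsilon\big)=(-1)^{d+l}\cdot 28\binom{j+1}{l}\tau^{4+2(j-l)}.
\]
As $4+2(j-l)=d+\epsilon$, this proves \eqref{eq:num1}.

For \eqref{eq:num2}, note that $\int_{\bP^j}\prod_a(\tau-z_a)=(-1)^j(j+1)$. By \eqref{eq:chern} and \eqref{eq:Mfd},
\[
(f_d)_!\big(c_{d+1}(T_{f_d})\,\theta\big)=(-1)^{d+1+j}\cdot 2\cdot 3\,(j+1)\,\tau^2=-6(j+1)\,\tau^2.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}
Let $B$ be a smooth connected projective variety of dimension $k$. Choose a very ample line bundle $L$ on $B$, and a general section $s$ of $L^{\otimes6}$. By Bertini's theorem its zero divisor $\Delta$ is smooth. Since $\Delta$ is ample, $[\Delta]^a\neq0$ for all $a\leq k$. For $d\geq 4$, let
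\[
g_d\colon X_d\longrightarrow B
\]
be the family associated with $(f_d,L,s)$. By Section \ref{sec:assoc} and Lemma \ref{lem:trivial}, the variety $X_d$ is smooth and projective, and $g_d$ is a flat homotopy fiber bundle with simply connected fibers of dimension $d$.

Theorem \ref{thm:maini} is the case $d=4$ of the next statement.

\begin{thm}\label{thm:main}
Let $d\geq 4$. Assume that $k\geq d$ if $d$ is even, and that $k\geq d+1$ if $d$ is odd. If $X'$ is a smooth manifold and $\psi\colon X'\to X_d$ is a homeomorphism, then $g_d\circ\psi$ is not homotopic to a $C^\infty$ submersion.
\end{thm}

\begin{proof}
The assumption says that $k\geq d+\epsilon$. So the right-hand side of \eqref{eq:num1} is nonzero, and $\ob(g_d)\neq 0$. The map $g_d$ has a dual system by Proposition \ref{prop:euler}, and Proposition \ref{prop:obs} applies.
\end{proof}

\begin{thm}\label{thm:ac}
Let $d\geq4$ and $k\geq 2$. If $J$ is an almost complex structure on $X_d$ with the same rational Chern classes as $X_d$, then $g_d$ is not homotopic to a $J$-holomorphic submersion.
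\end{thm}

\begin{proof}
Suppose that $g'$ is such a submersion. Then $\ker(dg')$ is a complex vector bundle of rank $d$, with total Chern class $c(X_d)/g_d^*c(B)=c(T_{g_d})$. Hence $c_{d+1}(T_{g_d})=0$, which contradicts \eqref{eq:num2}.
\end{proof}

\begin{corollary}\label{cor:ab}
If $B$ is an abelian variety of dimension $k\geq4$, then $X=X_4$ has all the properties listed in Corollary \ref{cor:abi}.
\end{corollary}

\begin{proof}
Write $g=g_4$. The blow-down $Y\to Q\times\bC$ induces a birational morphism $X\to Q_L$ of smooth projective varieties, and $Q_L\to B$ is a fiber bundle with simply connected fiber. Hence $g$ induces an isomorphism $\pi_1(X)\cong\pi_1(B)\cong\bZ^{2k}$.

As $B$ is aspherical, the homotopy fiber of $g$ is the universal cover $\widetilde X$. By Proposition \ref{prop:MS} and Whitehead's theorem, $\widetilde X$ is homotopy equivalent to the rational fourfold $F$. This proves (a).

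A primitive class in $H^1(X;\bZ)$ defines an infinite cyclic cover of $X$. Up to homotopy this cover fibers over $(S^1)^{2k-1}$ with fiber $F$, so it has the homotopy type of a finite complex. Since $\dim_\bR X\geq 6$, Farrell's theorem \cite{Fa} shows that the only remaining obstruction to representing the class by a fiber bundle lies in the Whitehead group of $\pi_1(X)$. This group vanishes for $\bZ^{2k}$, by \cite{BHS}. This proves (b).

For (c), let $\psi\colon X'\to X$ be a homeomorphism, and suppose that $\varphi\colon X'\to(S^1)^{2k}$ is a $C^\infty$ fiber bundle. Its fiber is compact, so the image of $\pi_1(X')\cong\bZ^{2k}$ under $\varphi$ has finite index. After lifting $\varphi$ to a finite cover of the torus, we may assume that it induces an isomorphism on fundamental groups. After composing with a linear diffeomorphism from this torus to $B$, we may assume that $\varphi$ and $g\circ\psi$ induce the same isomorphism. They are then homotopic, because $B$ is aspherical. This contradicts Theorem \ref{thm:main}.
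\end{proof}

\begin{remark}
By Tischler's argument \cite{Ti}, a closed manifold with $r$ closed real one-forms that are linearly independent at every point fibers over $(S^1)^r$. So the variety in Corollary \ref{cor:ab} carries no $2k$ such forms. On the other hand, by (b), each member of an integral basis of $H^1(X;\bR)$ is represented by a closed one-form without zeros.
\end{remark}

\end{document}
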